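\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jp}{\mathcal{J}_p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Approximation of the least Rayleigh quotient\\ without simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Lindgren proved that inverse iteration and $p$-curves of maximal slope for a strictly convex, degree $p$ homogeneous functional converge after rescaling if the least Rayleigh quotient is simple. They conjectured that simplicity is unnecessary. We disprove this for both schemes and every $p\in(1,\infty)$. The counterexample is a power of a smooth norm on $\R^3$, and every rescaled solution that does not start at an eigenvector accumulates on a whole circle. We then find the condition that replaces simplicity. In any Banach space, both schemes converge if the set of normalized minimizers has totally disconnected boundary in the unit sphere. In a Hilbert space, every compact subset of the sphere without this property is the set of normalized minimizers of a functional for which both schemes fail. We also give counterexamples in Sobolev spaces, and we prove the conjecture for Morrey's inequality on every bounded domain.
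\end{abstract}

\section{Introduction}
Consider first a symmetric, positive definite matrix $A$ with least eigenvalue $\sigma$. If $Au_k=u_{k-1}$, then $\sigma^ku_k$ tends to the orthogonal projection of $u_0$ onto $\ker(A-\sigma I)$. The same is true of $e^{\sigma t}v(t)$ when $\dot v+Av=0$ and $v(0)=u_0$. The multiplicity of $\sigma$ plays no role. This paper asks whether that remains so for nonlinear eigenvalue problems.

Let $X$ be a real Banach space with unit sphere $S$, let $p\in(1,\infty)$ and put $q=p/(p-1)$. We call $\Phi:X\to[0,\infty]$ \emph{admissible} if it is convex, positively homogeneous of degree $p$, finite at some nonzero point, strictly convex where it is finite, and has compact sublevel sets. Set
$$
\lambda_p:=\inf_{u\ne0}\frac{p\Phi(u)}{\|u\|^p},\qquad \mu_p:=\lambda_p^{\frac1{p-1}},\qquad M(\Phi):=\{u\in S: p\Phi(u)=\lambda_p\}.
$$
Then $\lambda_p>0$, and $M(\Phi)$ is nonempty and compact. Positive multiples of its elements are called \emph{minimizers}. The value $\lambda_p$ is \emph{simple} if any two minimizers are linearly dependent.

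With $\Jp$ denoting the subdifferential of $\frac1p\|\cdot\|^p$, the two schemes we study are inverse iteration
\begin{equation}\label{iter}
\partial\Phi(u_k)-\Jp(u_{k-1})\ni0\qquad(k\in\N),
\end{equation}
where $u_0\in X$, and the doubly nonlinear evolution
\begin{equation}\label{flow}
\Jp(\dot v(t))+\partial\Phi(v(t))\ni0\qquad(t>0),
\end{equation}
where $\Phi(v(0))<\infty$. Solutions of \eqref{flow} are understood as $p$-curves of maximal slope; see Section \ref{FlowSec}. The \emph{rescaled solutions} are $w_k=\mu_p^ku_k$ and $w(t)=e^{\mu_pt}v(t)$. The \emph{limit set} of a rescaled solution is the set of its subsequential limits as $k$ or $t$ tends to infinity.

Hynd and Lindgren \cite[Theorems 1.2 and 1.3]{HL} proved that if $\lambda_p$ is simple, then every rescaled solution converges, together with its energy $\Phi$, either to zero or to a minimizer. At the end of their paper they conjectured that both theorems hold without simplicity. Our first result shows that neither does.

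\begin{thm}\label{Counter}
Let $X=\R^3$ with the Euclidean norm. There is a norm $N$ on $\R^3$, smooth away from the origin and arbitrarily close to the Euclidean norm in $C^\infty(S)$, such that the following holds for every $p\in(1,\infty)$. The functional $\Phi=N^p/p$ is admissible and $M(\Phi)$ is the equator $S\cap\{x_3=0\}$. For either scheme, and for every initial point lying neither in the plane $\{x_3=0\}$ nor on the $x_3$-axis, the limit set is a circle $L\,M(\Phi)$ with $L>0$.
\end{thm}

The excluded nonzero points are exactly the eigenvectors, that is, the points at which $D\Phi$ is a multiple of $\Jp$. So the conjecture is not even true for generic initial data. Nevertheless, simplicity can be weakened considerably. For $M\subset S$, let $\partial M$ be the boundary of $M$ relative to $S$. If $M$ is compact and $\dim X=\infty$, then $\partial M=M$.

\begin{thm}\label{Conv}
Let $\Phi$ be admissible on a Banach space $X$, let $M=M(\Phi)$, and let $w$ be a rescaled solution of either scheme. Then $L:=\lim\|w\|$ exists and $\lim p\Phi(w)=\lambda_pL^p$. If $L>0$, the limit set is a nonempty, compact, connected subset of $L\,M$, and it lies in $L\,\partial M$ unless $w$ is eventually constant. If $\partial M$ is totally disconnected, then $w$ converges.
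\end{thm}

When $L>0$, it follows that the Rayleigh quotient tends to $\lambda_p$ and that $\|u_{k-1}\|/\|u_k\|\to\mu_p$. Thus all conclusions of the two theorems of \cite{HL} hold when $\partial M$ is totally disconnected. This includes every countable $M$, whereas simplicity allows at most two points. It also includes every $\Phi$ when $\dim X\le2$, since the boundary of a closed subset of a circle contains no arc. The dimension in Theorem \ref{Counter} is therefore the least possible. The next theorem shows that the hypothesis on $M$ is optimal.

\begin{thm}\label{Sharp}
Let $X$ be a Hilbert space, let $p\in(1,\infty)$, and let $M\subset S$ be a compact set such that $\partial M$ is not totally disconnected. Then there is an admissible $\Phi$ with $M(\Phi)=M$ for which each scheme has a nonconvergent rescaled solution. If $\dim X=\infty$, the limit set of these two solutions may be prescribed to be any compact connected $K\subset M$ with more than one point.
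\end{thm}

In a Hilbert space, then, either scheme converges for all $\Phi$ with a given set $M$ of normalized minimizers \emph{if and only if} $\partial M$ is totally disconnected.

The schemes were designed for inequalities in Sobolev spaces, and they can fail there too. We show this for a uniformly elliptic Neumann problem in a ball with $p=2$ (Example \ref{Neumann}), and for a Dirichlet system with arbitrary $p$ (Example \ref{System}). For Morrey's inequality, on the other hand, the conjecture is true.

\begin{thm}\label{Morrey}
Let $\Omega\subset\R^n$ be bounded and open, $p>n$ and $X=C(\overline\Omega)$. Let $\Phi(u)=\frac1p\int_\Omega|Du|^pdx$ for $u\in W^{1,p}_0(\Omega)$, and $\Phi=\infty$ otherwise. Then every rescaled solution of either scheme converges.
\end{thm}

This was known for convex domains, where $\lambda_p$ is simple \cite{HL2}. It is not a consequence of Theorem \ref{Conv}, since on an annulus $M(\Phi)$ contains a circle.

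Convergence along subsequences, and of the Rayleigh quotient, was already obtained without simplicity in \cite{HL}. Subsequential convergence to eigenvectors has since been proved for these and related schemes by Ercole \cite{Er}, Bungert and Burger \cite{BB1,BB2}, and Laubmann, Friedrich and Tenbrinck \cite{LFT1,LFT2}. The passage from vanishing steps to a connected limit set, used in Theorem \ref{Conv}, is classical \cite{Os}.

Our counterexamples use the familiar idea of a gradient line that winds down a spiral valley \cite{Cu,PdM,AMA}. Convex functions whose gradient lines have no limiting direction appear in \cite{DLS,BP,DHL}, but they are not homogeneous. Nor would a spiraling direction suffice here. The conjecture permits the limit zero, so the solution must also decay at exactly the rate $\mu_p$. The idea of realizing a finite dimensional spiral inside a parabolic equation comes from Pol\'a\v cik and Rybakowski \cite{PR}.

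Section \ref{Prelim} collects basic facts and constructs the functionals. We treat inverse iteration in Section \ref{IterSec} and curves of maximal slope in Section \ref{FlowSec}.

\section{Preliminaries}\label{Prelim}
We will use the following elementary facts; see \cite[Section 2]{HL} for the last two.
\begin{gather}
\xi\in\Jp(u)\quad\Longleftrightarrow\quad\langle\xi,u\rangle=\|u\|^p=\|\xi\|_*^q,\label{dual}\\
\xi\in\partial\Phi(u)\quad\Longrightarrow\quad\langle\xi,u\rangle=p\Phi(u),\label{euler}\\
\lambda_p\Jp(u)\subset\partial\Phi(u)\quad\text{for every minimizer }u.\label{incl}
\end{gather}
Write $N=(p\Phi)^{1/p}$. By strict convexity,
\begin{equation}\label{mid}
N(x)=N(y)\le N\left(\tfrac{x+y}2\right)<\infty\quad\Longrightarrow\quad x=y.
\end{equation}
Dividing $\Phi$ by $\lambda_p$ replaces $u_k$ by $\mu_p^ku_k$ and $v(t)$ by $v(t/\mu_p)$. In proving Theorem \ref{Conv} we may therefore assume $\lambda_p=\mu_p=1$, so that $N\ge\|\cdot\|$.

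In the next three lemmas $X$ is a Hilbert space, identified with its dual, and $\Jp(x)=\|x\|^{p-2}x$. We write $D$ for the gradient in $X$ and $\nabla$ for the gradient on $S$. Given $f\in C^2(S)$, set $F(x)=\|x\|^2f(x/\|x\|)$ and $F(0)=0$. We call $f$ \emph{small} if $f\ge0$ and $\sup_{x\ne0}\|D^2F(x)\|<1/2$. For such $f$ define
$$
\varphi_f(x):=\frac1p\left(\|x\|^2+2F(x)\right)^{p/2},\qquad h:=\frac{\nabla f}{1+2f},\qquad b:=(1+2f)^{\frac q2}(1+\|h\|^2)^{\frac{q-2}2},
$$
and, for $z\in S$ and $r\ge0$,
$$
G(rz):=r\,b(z)(z+h(z)),\qquad B(z):=\frac{z+h(z)}{\|z+h(z)\|}.
$$

\begin{lem}\label{Small}
Let $f$ be small.\\
(i) $\varphi_f$ is strictly convex and $D\varphi_f=\Jp\circ G$.\\
(ii) $\|h\|^2\le f\le1/4$. Hence $C^{-1}\le b\le C$ and $|b-1|\le Cf$, where $C=C(p)$.\\
(iii) $B$ is a homeomorphism of $S$, and $f(B(z))\ge f(z)+\frac12\|h(z)\|^2$.
\end{lem}
\begin{proof}
$(i)$ The map $DF$ is $\frac12$-Lipschitz on $X$, so $\|x\|^2+2F(x)$ is strictly convex. Its square root is the gauge of a strictly convex body, and the $p$th power of such a gauge is strictly convex. Since $DF(z)=2f(z)z+\nabla f(z)$,
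$$
D\varphi_f(rz)=r^{p-1}(1+2f)^{p/2}(z+h)=\Jp(G(rz)).
$$

$(ii)$ By homogeneity, $2f(z)=(D^2F(z)z,z)\le1/2$. Also
$$
0\le F(z-2DF(z))\le F(z)-\|DF(z)\|^2,
$$
and $\|h(z)\|\le\|DF(z)\|$.

$(iii)$ The map $I+DF$ is a positively homogeneous bi-Lipschitz bijection of $X$, and $B$ is the map it induces on directions. As $h(z)\perp z$,
$$
(1+\|h\|^2)f(B(z))=F(z+h)\ge f(z)+\left(\tfrac34+2f(z)\right)\|h\|^2.
$$
The asserted inequality follows because $\|h\|^2\le1/4$.
\end{proof}

Let $\beta(t)=e^{-1/t}$ for $t>0$ and $\beta(t)=0$ otherwise. Every nonempty compact $Z\subset S$ is the zero set of a smooth $f_Z\ge0$ of arbitrarily small $C^2$ norm. Indeed, with finite $1/j$-nets $Z_j\subset Z$ and sufficiently small $c_j>0$, take
$$
f_Z(z)=\sum_{j\in\N}c_j\prod_{y\in Z_j}\beta\left(\|z-y\|^2-j^{-2}\right).
$$
We use this to remove unwanted minimizers. In infinite dimensions we must also make the sublevel sets compact.

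\begin{lem}\label{Modify}
Let $f$ be small and let $Z\subset S$ be compact, with $M:=Z\cap\{f=0\}\ne\emptyset$. There is an admissible $\Phi$ with $\lambda_p=1$ and $M(\Phi)=M$ such that $\Phi(x)=\varphi_f(x)$ and $D\varphi_f(x)\in\partial\Phi(x)$ whenever $x/\|x\|\in Z$.
\end{lem}
\begin{proof}
Choose $f_Z$ so that $f+f_Z$ is small. The closed convex hull $\Gamma$ of $Z\cup(-Z)$ is compact. Let $\|\cdot\|_\Gamma:X\to[0,\infty]$ be its gauge, and put
$$
\Phi(x)=\max\left\{\varphi_{f+f_Z}(x),\ \frac{\|x\|^p+\|x\|_\Gamma^p}{2p}\right\}.
$$
Both entries are lower semicontinuous and strictly convex where finite, and the second has compact sublevel sets. So $\Phi$ is admissible. We have $\Phi\ge\varphi_f$, with equality on the cone over $Z$, where $\|x\|_\Gamma\le\|x\|$. This gives the assertion about $\partial\Phi$. Finally, $p\Phi\ge1$ on $S$, with equality exactly where $f=f_Z=0$.
\end{proof}

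Let $M\subset S$ be compact. An \emph{approach curve} for $M$ is a smooth, injective, unit speed curve $\gamma:[0,\infty)\to S\setminus M$ such that $\dist(\gamma(s),M)\to0$ as $s\to\infty$ and each $\gamma([0,j])$ lies in a finite dimensional subspace $E_j$. Its limit set as $s\to\infty$ is denoted by $K_\gamma$.

\begin{lem}\label{Curve}
If $\partial M$ is not totally disconnected, there is an approach curve for which $K_\gamma$ has more than one point. If $\dim X=\infty$, then $K_\gamma$ may be any compact connected $K\subset M$ with more than one point.
\end{lem}
\begin{proof}
We construct an injective, piecewise smooth curve without cusps. Its corners can then be rounded in disjoint balls whose radii tend to zero and which meet neither $M$ nor the nonadjacent pieces. The curve has infinite length because it has more than one limit point.

1. Suppose $\dim X=\infty$. Concatenating finer and finer chains in $K$, choose $z_j\in K$ with $\|z_{j+1}-z_j\|\to0$ and with every point of $K$ as a subsequential limit. Inductively choose $y_j\in S$ such that
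$$
\|y_j-z_j\|<1/j,\qquad y_j\notin\R M+\operatorname{span}\{y_1,\dots,y_{j-1}\}.
$$
This is possible because the excluded set is a $\sigma$-compact cone, whose complement is dense by Baire's theorem. The $y_j$ are linearly independent, and the short great circle arcs from $y_j$ to $y_{j+1}$ miss $M$. These arcs form the required curve.

2. Suppose $\dim X<\infty$. The hypothesis implies that $\dim X\ge3$, that $M\ne S$, and that $M$ contains a connected set $K_0$ with more than one point. Fix $o\in S\setminus M$ and regular values $t_j\downarrow0$ of $f_M$ with $t_1<f_M(o)$. Let $U_j$ be the component of $\{f_M>t_j\}$ containing $o$. Then $\overline{U_j}\subset U_{j+1}$, and the $U_j$ exhaust the component $U$ of $S\setminus M$ containing $o$.

Let $O_j$ be the component of $S\setminus\overline{U_j}$ containing $K_0$, so that $\overline{O_{j+1}}\subset O_j$. The smooth closed hypersurface $\Sigma_j=\partial O_j$ is connected. Otherwise one of its components would fail to separate $U_j$ from $O_j$, contrary to the Jordan--Brouwer theorem. The connected hypersurface $\Sigma_j$ cuts $U_{j+1}$ into two components, one of which is $R_j=O_j\cap U_{j+1}$. This set contains one-sided collars of $\Sigma_j$ and $\Sigma_{j+1}$. The sets $\Sigma_1,R_1,\Sigma_2,R_2,\dots$ are pairwise disjoint.

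If $\Sigma_j$ lies in a spherical cap, then so does one of its two sides, and hence so does $U_1$ or $K_0$. It follows that there are $x_j,y_j\in\Sigma_j$ with $\inf_j\|x_j-y_j\|>0$. Join $x_j$ to $y_j$ by a simple arc in $\Sigma_j$. Join $y_j$ to $x_{j+1}$ by a simple arc through $R_j$, transversal to the hypersurfaces at its ends. The resulting curve is injective and does not converge. It eventually leaves each $U_j$, so its distance to $\partial U\subset M$ tends to zero.
\end{proof}

We now describe the functionals to be studied in the next two sections.

\begin{ex}\label{Spiral}
Let $X=\R^3$. On $S$, let $\theta$ be the longitude and $y=(x_1^2+x_2^2)/x_3^2$. Choose a smooth function $a$ with $a=0$ on $[0,1]$, $a=2$ on $[4,\infty)$ and $0\le a'<1$. Off the equator, define
\begin{equation}\label{spiral}
\psi=2\theta-y,\qquad g=y+a(y)\sin\psi,\qquad f=\delta\exp(-e^{g}),
\end{equation}
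and set $f=0$ on the equator. For $y\ge4$, all derivatives of $\theta$, $\psi$ and $g$ are bounded by powers of $y$, while $g\ge y-2$. Hence $f\in C^\infty(S)$. It is even, and it is small once $\delta>0$ is sufficiently small. Thus $N=(\|\cdot\|^2+2F)^{1/2}$ is a norm that tends to the Euclidean norm in $C^\infty(S)$ as $\delta\to0$. The functional $\varphi_f=N^p/p$ is admissible, $\lambda_p=1$, and $M(\varphi_f)$ is the equator.

Away from the poles and the equator, $\nabla y$ and $\nabla\theta$ are orthogonal, with $\|\nabla y\|^2=4y(1+y)^2$ and $\|\nabla\theta\|\ge1$. Moreover,
$$
\nabla f=-fe^g\nabla g,\qquad \nabla g=(1+a'\sin\psi-a\cos\psi)\nabla y+2a\cos\psi\,\nabla\theta.
$$
If the coefficient of $\nabla\theta$ vanishes, that of $\nabla y$ is positive. So the critical set of $f$ consists of the equator and the poles, and the poles are strict local maxima. For $y\ge4$ we have
\begin{equation}\label{gradg}
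\|\nabla g\|^2\ge(1-2\cos\psi)^2+16\cos^2\psi\ge\tfrac12
\end{equation}
and $(\nabla g,\nabla\psi)=(2\cos\psi-1)\|\nabla y\|^2+8\cos\psi\,\|\nabla\theta\|^2$. In particular,
\begin{equation}\label{barrier}
(\nabla g,\nabla\psi)\ge1\ \text{ if }\cos\psi\ge\tfrac12,\qquad(\nabla g,\nabla\psi)\le-1\ \text{ if }\cos\psi\le0.
\end{equation}
\end{ex}

\begin{ex}\label{Tube}
Let $\gamma$ be an approach curve for $M$ in a Hilbert space. We construct a small $f$ that has a tail of $\gamma$ as a gradient line. Put $\kappa(s)=\max_{[0,s+1]}\|\gamma''\|\ge1$ and $\ell(s)=1/(4\kappa(s))$. Since $\gamma$ is injective and accumulates only on $M$, there is a smooth $\eta>0$ with $\eta'<0$ and $\eta(s)\to0$ such that
$$
3\eta(s)<\min\{\ell(s),\dist(\gamma(s),M)\},\qquad\|\gamma(t)-\gamma(s)\|>6\eta(s)\ \text{ if }|t-s|\ge\ell(s).
$$
Let $V\subset S\setminus M$ be the open set of those $z$ with $\|z-\gamma(s)\|<3\eta(s)$ for some $s\ge1$. For such $z$ and $s$,
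\begin{equation}\label{second}
\frac{d^2}{dt^2}\,\frac12\|z-\gamma(t)\|^2=1-(z-\gamma(t),\gamma''(t))\in\left[\tfrac12,\tfrac32\right]\qquad(|t-s|\le\ell(s)),
\end{equation}
while $\|z-\gamma(t)\|>3\eta(s)$ for $|t-s|\ge\ell(s)$. Hence $z$ has a unique nearest point $\gamma(\sigma(z))$ on the curve, and $|\sigma(z)-s|<\ell(s)$. Write $d(z)=\|z-\gamma(\sigma(z))\|$. Applying the implicit function theorem to $(z,\gamma'(\sigma))=0$, we see that $\sigma$ is smooth and
\begin{equation}\label{gradsigma}
\nabla\sigma(z)=\frac{\gamma'(\sigma)}{1-(z-\gamma(\sigma),\gamma''(\sigma))}.
\end{equation}

Choose smooth $\chi_0,\chi_1\ge0$ with $\chi_0=1$ on $[0,2]$, $\chi_0=0$ on $[4,\infty)$, $\chi_1=0$ on $[0,1]$ and $\chi_1=1$ on $[2,\infty)$. For a summable sequence $c_j>0$, define
$$
\rho(s)=e^{-s^3}\sum_{j\in\N}c_j\beta(j-s),\qquad f=\chi_0\left(\frac{d^2}{\eta(\sigma)^2}\right)\chi_1(\sigma)\rho(\sigma)\ \text{ on }V,
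$$
and let $f=0$ elsewhere. The $j$th term of $f$ is supported in $\{z\in V:1\le\sigma\le j,\ d\le2\eta(\sigma)\}$, which is closed in $S$. This term is therefore smooth on $S$, and its first two derivatives are bounded by \eqref{second} and \eqref{gradsigma}. The $j$th term of $\rho$ vanishes for $s\ge j$. So we can take the $c_j$ small enough that $f$ is small and
\begin{equation}\label{rhosmall}
2|\rho'(s)|\le\min\left\{\eta(s),\ \frac1{\kappa(s)}\min_{[s-1,s]}|\eta'|\right\}\qquad(s\ge1).
\end{equation}
Whatever the $c_j$ are, the monotonicity of $\beta$ gives
\begin{equation}\label{rhofast}
-\rho'(s)\ge3s^2\rho(s)>0\qquad(s>0).
\end{equation}
Note that $f=0$ on $M$, and that $f=\rho(\sigma)$ in a neighborhood of
$$
W:=\{z\in V:\sigma(z)\ge3,\ d(z)\le\eta(\sigma(z))\}.
$$
\end{ex}

In the next two examples, $f$, $F$ and $G$ are those of Example \ref{Spiral}. Each provides an integral functional $\Phi$ and an injective linear map $\iota:\R^3\to X$ such that
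\begin{equation}\label{embed}
\lambda_p\Jp(\iota G(c))\in\partial\Phi(\iota c)\qquad(c\in\R^3).
\end{equation}

\begin{ex}\label{Neumann}
Let $p=2$, let $\Omega$ be the unit ball of $\R^3$, and let $X$ be $L^2(\Omega)$ modulo constants. Write $r=|x|$ and $\hat x=x/r$. The first nonzero Neumann eigenvalue $\lambda\approx4.33$ of the Laplacian has the eigenfunctions
$$
\iota c=j(r)\,c\cdot\hat x\qquad(c\in\R^3),
$$
where $j(r)=j_1(\sqrt\lambda\,r)$ and $j_1$ is the spherical Bessel function. The function $j$ is odd and analytic, $j'>0$ on $[0,1)$, $j'(1)=0$ and $j''(1)=(2-\lambda)j(1)<0$. Set
$$
\alpha(r)=\lambda\frac{j(r)^2}{r^2}\int_r^1\frac{s^2}{j(s)}\,ds,\qquad P(x)=\hat x\otimes\hat x+\frac{rj'(r)}{j(r)}\,(I-\hat x\otimes\hat x).
$$
The function $\alpha$ is smooth and even, is positive on $[0,1)$, and has a simple zero at $1$. Thus $\alpha/j'$ is smooth and positive on $\overline\Omega$. The symmetric matrix $P$ is smooth on $\overline\Omega$, because $rj'/j$ is even and equals $1$ at $0$, and it is invertible in $\Omega$. Define
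$$
H(x,\xi)=\frac12|\xi|^2+\frac{\alpha(r)}{j'(r)}F(P(x)\xi),\qquad\Phi(u)=\int_\Omega H(x,Du)\,dx
$$
for $u\in W^{1,2}(\Omega)$, and $\Phi=\infty$ otherwise. The integrand is even and homogeneous of degree two in $\xi$, and it is smooth on $\Omega\times(\R^3\setminus\{0\})$. The Lipschitz constant of $\xi\mapsto D_\xi H-\xi$ is $O(\delta)$, uniformly in $x$. For small $\delta$, then, $H$ is uniformly convex and $\Phi$ is admissible.

We have $P\,D(\iota c)=j'c$. Since $H\ge\frac12|\xi|^2$, with equality at $\xi=D(\iota c)$ when $F(c)=0$, it follows that $\lambda_2=\lambda$. By the homogeneity of $DF$,
$$
D_\xi H(x,D(\iota c))=D(\iota c)+\alpha P\,DF(c).
$$
For a constant vector $\zeta$, direct differentiation gives
$$
\dv(\alpha P\zeta)=\left[\alpha'+2\left(\frac1r-\frac{j'}j\right)\alpha\right]\zeta\cdot\hat x=\frac{j^2}{r^2}\left(\frac{r^2\alpha}{j^2}\right)'\zeta\cdot\hat x=-\lambda\,\iota\zeta.
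$$
Consequently,
$$
-\dv D_\xi H(x,D(\iota c))=\lambda\,\iota(c+DF(c))=\lambda\,\iota G(c).
$$
The normal component of $D_\xi H(x,D(\iota c))$ vanishes on $\partial\Omega$, since $j'(1)=\alpha(1)=0$. This proves \eqref{embed}.
\end{ex}

\begin{ex}\label{System}
Let $p\in(1,\infty)$ and $X=L^p((0,1);\R^3)$. Put $\Phi(u)=\int_0^1\varphi_f(u')\,dx$ on $W^{1,p}_0((0,1);\R^3)$ and $\Phi=\infty$ otherwise. Let $\lambda$ and $\phi>0$ be the first Dirichlet eigenvalue and eigenfunction of the scalar $p$-Laplacian on $(0,1)$, and let $\iota c=\phi c$. We have
$$
p\Phi(u)\ge\int_0^1\big||u|'\big|^pdx\ge\lambda\|u\|^p,
$$
with equality for $u=\iota c$ when $F(c)=0$. So $\lambda_p=\lambda$. As $\varphi_f$ is even,
$$
-(D\varphi_f(\phi'c))'=-(|\phi'|^{p-2}\phi')'D\varphi_f(c)=\lambda\phi^{p-1}D\varphi_f(c),
$$
which is \eqref{embed}.
\end{ex}

\begin{ex}\label{MorreyEx}
Consider the setting of Theorem \ref{Morrey}. As observed in \cite{HL}, the modulus of a minimizer $w$ attains its maximum at only one point $x_w\in\Omega$. Indeed, by \eqref{incl}, $\Delta_pw$ is a nonzero multiple of the Dirac mass at any such point. Furthermore, $w$ minimizes the strictly convex functional $\Phi$ among all $u$ with $u(x_w)=w(x_w)$. Hence at most two minimizers of a given norm have the same point $x_w$. By the connectedness in Theorem \ref{Conv}, to prove Theorem \ref{Morrey} it suffices to assume $L>0$ and to show that $x_w$ is the same for all $w$ in the limit set.
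\end{ex}

\section{Inverse Iteration}\label{IterSec}
We start with the convergence theorem. The main point is that the steps tend to zero with no smoothness or strict convexity of the norm.

\begin{proof}[Proof of Theorem \ref{Conv} for inverse iteration]
Assume $\lambda_p=1$, and choose $\xi_k\in\Jp(u_k)\cap\partial\Phi(u_{k+1})$. By \eqref{dual} and \eqref{euler},
$$
N(u_{k+1})^p=\langle\xi_k,u_{k+1}\rangle\le\|u_k\|^{p-1}N(u_{k+1}).
$$
Thus $\|u_{k+1}\|\le N(u_{k+1})\le\|u_k\|$, and $\|u_k\|$ and $N(u_k)$ have a common limit $L$. If $L=0$, then $u_k\to0$, so suppose $L>0$. The sequence is precompact. Every subsequential limit $x$ satisfies $L=\|x\|\le N(x)\le L$, and so belongs to $L\,M$.

Suppose $u_{k_j}\to x$ and $u_{k_j+1}\to y$. We have
$$
\|\xi_k\|_*\to L^{p-1},\qquad\langle\xi_k,u_k+u_{k+1}\rangle=\|u_k\|^p+N(u_{k+1})^p\to2L^p.
$$
Therefore $N(\frac{x+y}2)\ge\|\frac{x+y}2\|\ge L$, and $x=y$ by \eqref{mid}. By precompactness, $\|u_{k+1}-u_k\|\to0$. The limit set is then connected. If it split into two nonempty disjoint compact sets, the sequence would pass between them infinitely often in vanishing steps, and would have a limit point in neither.

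If the limit set is not contained in $L\,\partial M$, it meets $L\operatorname{int}M$, the interior being taken in $S$. Then some $u_k$ is a minimizer. By \eqref{incl}, $\xi_k\in\partial\Phi(u_k)\cap\partial\Phi(u_{k+1})$, so strict convexity gives $u_{k+1}=u_k$. The sequence is constant from then on. In either case, if $\partial M$ is totally disconnected, the precompact sequence $(u_k)$ has only one limit point and hence converges.
\end{proof}

We turn to the functionals $\varphi_f$. By Lemma \ref{Small}, the scheme \eqref{iter} for $\varphi_f$ reads $u_{k-1}=G(u_k)$. For $u_k=r_kz_k$ with $r_k>0$ and $z_k\in S$, this is equivalent to
\begin{equation}\label{polar}
z_{k-1}=B(z_k),\qquad r_{k-1}=r_k\,b(z_k)\sqrt{1+\|h(z_k)\|^2}.
\end{equation}
Part $(ii)$ of that lemma gives $|\log(r_{k-1}/r_k)|\le Cf(z_k)$. Therefore
\begin{equation}\label{sum}
\sum_kf(z_k)<\infty\quad\Longrightarrow\quad\lim_{k\to\infty}r_k\in(0,\infty).
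\end{equation}

\begin{proof}[Proof of Theorem \ref{Counter} for inverse iteration]
Take $f$ and $N$ from Example \ref{Spiral}. By hypothesis, $z_0$ is not a critical point of $f$. Since $B$ fixes the critical points, no $z_k$ is critical. By Lemma \ref{Small}$(iii)$, $f(z_k)$ decreases strictly and $h(z_k)\to0$. Every limit point of $(z_k)$ is thus critical, and it cannot be a strict local maximum. Hence $y(z_k)\to\infty$.

The point $z_{k-1}$ is the normalization of $z_k-\tau_k\nabla g(z_k)$, where
$$
\tau_k=\frac{f(z_k)e^{g(z_k)}}{1+2f(z_k)}.
$$
By \eqref{spiral}, $\tau_k$ tends to zero faster than any negative power of $y(z_k)$. The distance from $z_k$ to the equator is comparable to $y(z_k)^{-1/2}$. So for large $k$ the short arc from $z_{k-1}$ to $z_k$ misses the equator, and on it $y$ is comparable to $y(z_k)$. Continue $\theta$ and $\psi$ as real valued functions along these arcs. Taylor's formula gives
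\begin{equation}\label{taylor}
\chi(z_k)-\chi(z_{k-1})=\tau_k\big[(\nabla g,\nabla\chi)(z_k)+o(1)\big]\qquad\text{for }\chi\in\{g,\psi,\theta\},
\end{equation}
and all of these increments tend to zero.

Write $g_k=g(z_k)$. By \eqref{gradg} and \eqref{taylor}, $g_k-g_{k-1}\ge\frac18f(z_k)e^{g_k}$ for large $k$. Hence
$$
f(z_k)\le8e^{-g_k}(g_k-g_{k-1})\le8\left(e^{-g_{k-1}}-e^{-g_k}\right).
$$
By \eqref{sum}, $r_k\to L>0$.

By \eqref{barrier} and \eqref{taylor}, for large $k$ the sequence $\psi(z_k)$ can neither cross a point of $2\pi\Z$ downward nor cross a point of $\pi+2\pi\Z$ upward. It is therefore bounded. It follows that $\theta(z_k)=\frac12(\psi(z_k)+y(z_k))$ tends to infinity, with increments tending to zero. Every point of the equator is thus a limit point of $(z_k)$, and the limit set of $(u_k)$ is $L\,M(\Phi)$.
\end{proof}

For Theorem \ref{Sharp} we need a discrete orbit that stays in the shrinking tube $W$ of Example \ref{Tube}. We find it by running the scheme backward. In the next two statements the notation is that of Example \ref{Tube}.

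\begin{lem}\label{Back}
If $z\in W$ and $s:=\sigma(z)\ge4$, then $B(z)\in W$ and
\begin{equation}\label{step}
\tfrac16|\rho'(s)|\le s-\sigma(B(z))\le2\eta(s)<1.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{second} and \eqref{gradsigma}, $h(z)=-\epsilon\gamma'(s)$ with $\frac13|\rho'(s)|\le\epsilon\le2|\rho'(s)|$. In particular $\epsilon\le\eta(s)<1/12$. The point $B(z)$ is the nearest point projection of $x=z-\epsilon\gamma'(s)$ onto the closed unit ball. Hence
$$
\|B(z)-\gamma(t)\|\le\|x-\gamma(t)\|\qquad(t\ge0).
$$
Taking $t=s$ gives $\|B(z)-\gamma(s)\|\le2\eta(s)$. So $B(z)\in V$, and \eqref{second} applies to $B(z)$ and $s$. The derivative of $\frac12\|B(z)-\gamma(t)\|^2$ equals $\epsilon/\sqrt{1+\epsilon^2}$ at $t=s$ and vanishes at $s':=\sigma(B(z))$. Therefore $\epsilon/2\le s-s'\le2\epsilon$, which gives \eqref{step}. Taking $t=s-\epsilon$ and using \eqref{rhosmall},
$$
d(B(z))\le\eta(s)+\tfrac12\kappa(s)\epsilon^2\le\eta(s)+\frac\epsilon2\min_{[s-1,s]}|\eta'|\le\eta(s').
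$$
Thus $B(z)\in W$.
\end{proof}

\begin{prop}\label{Orbit}
There is a sequence $(z_k)_{k\ge0}$ in $W$ such that $z_{k-1}=B(z_k)$, $\dist(z_k,M)\to0$ and $\sum_kf(z_k)<\infty$. Its set of limit points is $K_\gamma$.
\end{prop}
\begin{proof}
For each integer $i\ge5$, apply $B$ repeatedly to $\gamma(i)$ until $\sigma$ first falls below $4$, and call the final point $x_i$. By Lemma \ref{Back} the orbit stays in $W$. It has at least $i-4$ steps, and it is finite because $\min_{[4,i]}|\rho'|>0$.

We claim that $(x_i)$ is precompact. For $5\le j\le i$, the orbit of $\gamma(i)$ contains a point with $\sigma\in(j-1,j]$. That point lies within $\eta(j-1)$ of $E_j$. Each later step subtracts a vector of $E_j$ and divides by a number that is at least one. Hence $\dist(x_i,E_j)\le\eta(j-1)$ for all $i\ge j$. As $E_j$ is finite dimensional and $\eta(j-1)\to0$, the claim follows.

Pass to a subsequence with $x_i\to z_0$, and put $z_k=B^{-k}(z_0)=\lim_iB^{-k}(x_i)$. For large $i$, the point $B^{-k}(x_i)$ belongs to the closed set $W\cap\{\sigma\le4+k\}$, and it satisfies $\sigma\ge4$ if $k\ge1$. The same is then true of $z_k$. With $s_k=\sigma(z_k)$, Lemma \ref{Back} gives
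$$
\tfrac16|\rho'(s_k)|\le s_k-s_{k-1}\le2\eta(s_k)\qquad(k\ge1).
$$
So $s_k$ increases to infinity and its increments tend to zero. Since $\|z_k-\gamma(s_k)\|\le\eta(s_k)\to0$, the sequence approaches $M$ and has the same limit points as $\gamma$. Finally, by \eqref{rhofast},
\[
\sum_{k\ge1}f(z_k)=\sum_{k\ge1}\rho(s_k)\le2\sum_{k\ge1}\frac{s_k-s_{k-1}}{s_k^2}\le\frac2{s_0}.\qedhere
\]
\end{proof}

In the supremum norm, the maximum principle prevents such wandering.

\begin{proof}[Proof of Theorem \ref{Morrey} for inverse iteration]
Assume $L>0$. For $k\ge1$, let $A_k\subset\Omega$ be the compact set on which $|u_k|=\|u_k\|$. By \eqref{dual}, every element of $\Jp(u_k)$ is a measure supported in $A_k$. So $u_{k+1}$ is $p$-harmonic in $\Omega\setminus A_k$.

Suppose $x\in A_{k+1}\setminus A_k$, and let $O$ be the component of $\Omega\setminus A_k$ containing $x$. A $p$-harmonic function that attains its maximum or minimum in a domain is constant there \cite[Chapter 6]{HKM}. Thus $u_{k+1}$ is a nonzero constant on $\overline O$. It vanishes on $\partial\Omega$, so $\partial O\subset A_k$ and $x\in\conv A_k$. We have shown that $\conv A_{k+1}\subset\conv A_k$.

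Choose $x_0\in\bigcap_k\conv A_k$. If $\mu_p^{k_j}u_{k_j}\to w$ uniformly, then every ball centered at $x_w$ contains $A_{k_j}$ for large $j$, and so contains $x_0$. Hence $x_w=x_0$, and we conclude by Example \ref{MorreyEx}.
\end{proof}

\begin{ex}
We return to Examples \ref{Neumann} and \ref{System}. Let $c_{k-1}=G(c_k)$ be any of the nonconvergent sequences of Theorem \ref{Counter}. By \eqref{embed}, $u_k=\mu_p^{-k}\iota c_k$ solves \eqref{iter}, and $\mu_p^ku_k$ accumulates on a circle of minimizers. In Example \ref{Neumann} the iteration is
$$
\begin{cases}
-\dv D_\xi H(x,Du_k)=u_{k-1}&\text{in }\Omega,\\
D_\xi H(x,Du_k)\cdot\nu=0&\text{on }\partial\Omega,
\end{cases}
$$
where $\nu$ is the outer normal and $\int_\Omega u_k\,dx=0$.
\end{ex}

\section{Curves of maximal slope}\label{FlowSec}
For a locally absolutely continuous path $v:[0,\infty)\to X$, let $|\dot v|(t)=\lim_{s\to t}\|v(s)-v(t)\|/|s-t|$, which exists almost everywhere. Let $|\partial\Phi|(u)=\inf\{\|\xi\|_*:\xi\in\partial\Phi(u)\}$. The path is a \emph{$p$-curve of maximal slope} if $\Phi\circ v$ is finite and nonincreasing and
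$$
(\Phi\circ v)'\le-\frac1p|\dot v|^p-\frac1q|\partial\Phi|^q(v)\quad\text{a.e.}
$$
In that case $\Phi\circ v$ is locally absolutely continuous and
\begin{equation}\label{energy}
-(\Phi\circ v)'=|\dot v|^p=|\partial\Phi|^q(v)\quad\text{a.e.}
\end{equation}
For paths that are differentiable almost everywhere and along which $\Phi$ is locally absolutely continuous, this notion is equivalent to \eqref{flow}. See \cite[Chapter 1]{AGS} and \cite[Section 4]{HL} for these facts.

\begin{proof}[Proof of Theorem \ref{Conv} for curves of maximal slope]
Assume $\lambda_p=1$, and put $r(t)=\|v(t)\|$ and $n(t)=N(v(t))$. If $v$ vanishes at some time, it vanishes afterward, so we may suppose $r>0$. By \eqref{euler} and \eqref{energy}, $n^p\le|\dot v|^{p-1}r$. Almost everywhere, therefore,
\begin{equation}\label{chain}
-\frac{n'}n=\frac{|\dot v|^p}{n^p}\ge\frac{|\dot v|}r\ge\left(\frac nr\right)^q\ge1,\qquad-\frac{r'}r\le\frac{|\dot v|}r.
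\end{equation}
We recover the facts, proved in \cite{HL}, that $n/r$ and $e^tn$ are nonincreasing. Let $L=\lim e^tn(t)$. If $L=0$, then $w(t)\to0$. If $L>0$, then
$$
\int_0^\infty\left[(n/r)^q-1\right]dt\le\log\frac{n(0)}L<\infty,
$$
so $n/r\to1$ and $\|w(t)\|\to L$. By lower semicontinuity the limit set lies in $L\,M$. It is nonempty, compact and connected because $w$ is continuous and has precompact range.

If the limit set is not contained in $L\,\partial M$, then $v(t_0)$ is a minimizer for some $t_0$, which we may take to be $0$. The monotonicity of $n/r$ gives $n=r$ for all $t\ge0$. Then \eqref{chain} forces $(|\dot v|/r)^p=|\dot v|/r\ge1$, so that $|\dot v|=r=-r'$. Both $v(t)$ and $e^{-t}v(0)$ thus lie within distance $r(0)-r(t)$ of $v(0)$. So does their midpoint $x$, and hence
$$
N(x)\ge\|x\|\ge r(t)=N(v(t))=N(e^{-t}v(0)).
$$
By \eqref{mid}, $v(t)=e^{-t}v(0)$, and $w$ is constant. The last assertion follows as in the discrete case.
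\end{proof}

For $\varphi_f$, equation \eqref{flow} is $\dot v=-G(v)$. With $v=rz$, $r>0$ and $z\in S$, it becomes
\begin{equation}\label{polarflow}
\dot z=-\frac{b(z)}{1+2f(z)}\nabla f(z),\qquad\dot r=-b(z)r.
\end{equation}
By Lemma \ref{Small}$(ii)$, the factor $b/(1+2f)$ lies between positive constants, and
\begin{equation}\label{int}
\int_0^\infty f(z(t))\,dt<\infty\quad\Longrightarrow\quad\lim_{t\to\infty}e^tr(t)\in(0,\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Counter} for curves of maximal slope]
Take $f$ from Example \ref{Spiral}. The map $G$ is Lipschitz, so $v$ is the unique solution of $\dot v=-G(v)$ with the given initial point, and it never vanishes. By \eqref{polarflow}, $z$ is a nonconstant gradient line of $f$. Its limit points are critical and are not strict local maxima. Hence $y(z(t))\to\infty$. For large $t$, \eqref{gradg} gives
$$
-\frac d{dt}e^{-g(z)}=\frac{bf}{1+2f}\|\nabla g\|^2\ge cf(z)
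$$
with $c>0$. By \eqref{int}, $e^tr(t)\to L>0$. Since $\dot z$ is a positive multiple of $\nabla g$, \eqref{barrier} shows that a continuous determination of $\psi(z(t))$ stays bounded. So $\theta(z(t))\to\infty$, and the limit set is the whole circle $L\,M(\Phi)$.
\end{proof}

\begin{rem}
The wandering is necessarily very slow. If $p=2$ and $\Phi=\varphi_f$ with $\min f=0$, the rescaled solution satisfies $\dot w=-DF(w)$. Then $(F\circ w)'=-\|\dot w\|^2$ and $(\|w\|^2)'=-4F(w)$, so
$$
\int_0^\infty t\|\dot w\|^2dt\le\int_0^\infty F(w)\,dt\le\tfrac14\|w(0)\|^2.
$$
The length of $w$ on $[1,T]$ is therefore at most $\frac12\|w(0)\|\sqrt{\log T}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Take $\gamma$ from Lemma \ref{Curve}, $f$ from Example \ref{Tube}, and $(z_k)$ from Proposition \ref{Orbit}. By \eqref{polar} and \eqref{sum}, there is a solution $u_k=r_kz_k$ of \eqref{iter} for $\varphi_f$ with $r_k\to1$.

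By \eqref{gradsigma}, $\nabla f(\gamma(s))=\rho'(s)\gamma'(s)$ for $s\ge3$. So $z(t)=\gamma(s(t))$ solves the first equation in \eqref{polarflow} when
$$
\dot s=\frac{b(\gamma(s))}{1+2\rho(s)}|\rho'(s)|,\qquad s(0)=4.
$$
The right side is smooth, positive and bounded, so $s$ exists for all $t\ge0$ and tends to infinity. By \eqref{rhofast},
$$
\int_0^\infty f(z(t))\,dt\le C\int_4^\infty\frac{\rho(s)}{|\rho'(s)|}\,ds<\infty.
$$
By \eqref{int}, there is a solution $v=rz$ of \eqref{flow} for $\varphi_f$ with $e^tr(t)\to1$.

The set $Z=M\cup\gamma([4,\infty))\cup\{z_k:k\ge0\}$ is compact, and $Z\cap\{f=0\}=M$. Let $\Phi$ be the functional given by Lemma \ref{Modify}. Then $\lambda_p=1$ and $M(\Phi)=M$. Both $(u_k)$ and $v$ lie in the cone over $Z$, so they are solutions for $\Phi$ as well. Each rescaled solution has limit set $K_\gamma$.
\end{proof}

It remains to treat the flow in the supremum norm, where paths need not be differentiable. We show by truncation that a maximum point of $|v(0)|$ remains a maximum point for all time.

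\begin{proof}[Proof of Theorem \ref{Morrey} for curves of maximal slope]
Assume $L>0$, so that $v$ never vanishes. Put
$$
m(t)=\|v(0)\|-\int_0^t|\dot v|\,d\tau,\qquad g(t)=|\partial\Phi|(v(t)).
$$
By \eqref{energy}, $|\dot v|\in L^p(0,\infty)$ and $g\in L^q(0,\infty)$. On the interval where $m>0$, define
$$
y(t)=\max\{-m(t),\min\{v(t),m(t)\}\},\qquad z(t)=v(t)-y(t).
$$
These paths take values in $W^{1,p}_0(\Omega)$, are continuous in $X$, and satisfy $\Phi(v)=\Phi(y)+\Phi(z)$. The functions $\Phi\circ y$ and $\Phi\circ z$ are lower semicontinuous and have a continuous sum, so both are continuous.

Let $s<t$. Since $\|v(t)-v(s)\|\le m(s)-m(t)$, we also have $\|y(t)-y(s)\|\le m(s)-m(t)$. Moreover, $|v(t)|>m(t)$ wherever $|v(s)|>m(s)$. So at almost every point of $\Omega$, either $Dy(t)$ or $Dz(s)$ vanishes. When $g(s)<\infty$, convexity therefore gives
$$
\Phi(y(t))+\Phi(z(s))=\Phi\big(v(s)+y(t)-y(s)\big)\ge\Phi(v(s))-g(s)\int_s^t|\dot v|\,d\tau.
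$$
On the other hand, \eqref{energy} gives
$$
\Phi(y(t))+\Phi(z(t))=\Phi(v(s))-\int_s^tg\,|\dot v|\,d\tau.
$$
Subtracting, we obtain
$$
\Phi(z(t))-\Phi(z(s))\le\int_s^t(g(s)-g(\tau))\,|\dot v|(\tau)\,d\tau.
$$
Fix $T$ with $m(T)>0$. Set $t=s+\epsilon$, integrate over $s\in(0,T)$ and divide by $\epsilon$. As $\epsilon\to0$, the left side tends to $\Phi(z(T))-\Phi(z(0))$. The right side is at most
$$
\big\||\dot v|\big\|_{L^p(0,\infty)}\sup_{0<\tau<\epsilon}\|g-g(\cdot+\tau)\|_{L^q(0,T)},
$$
which tends to zero. Since $z(0)=0$, we get $z(T)=0$, that is, $\|v(T)\|\le m(T)$.

As $v$ is continuous and never vanishes, it follows that $m$ stays positive. If $x_0$ is a maximum point of $|v(0)|$, then
$$
|v(x_0,t)|\ge m(t)\ge\|v(t)\|\qquad(t\ge0).
$$
Hence $x_w=x_0$ for every $w$ in the limit set, and we conclude by Example \ref{MorreyEx}.
\end{proof}

\begin{ex}
Let $\dot c=-G(c)$ be any of the nonconvergent solutions of Theorem \ref{Counter}. In Examples \ref{Neumann} and \ref{System}, \eqref{embed} shows that $v(t)=\iota c(\mu_pt)$ solves \eqref{flow}. In particular, the uniformly parabolic problem
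$$
\begin{cases}
v_t=\dv D_\xi H(x,Dv)&\text{in }\Omega\times(0,\infty),\\
D_\xi H(x,Dv)\cdot\nu=0&\text{on }\partial\Omega\times(0,\infty)
\end{cases}
$$
has smooth solutions for which $e^{\lambda_2t}v(\cdot,t)$ accumulates on a circle of minimizers. Here $H$ can be taken arbitrarily close to $\frac12|\xi|^2$, for which every rescaled solution converges.
\end{ex}

One example from \cite{HL} is not settled by these results: the Neumann $p$-Laplacian itself, with $p\ne2$, on domains for which $M(\Phi)$ is not totally disconnected. Example \ref{Neumann} suggests that a proof of convergence there would have to use more about the integrand $|Du|^p$ than its convexity and homogeneity.

\end{document}
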